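\documentclass{article}
\usepackage{amssymb,amsthm,amsmath,enumerate,fullpage}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{pro}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\title{On colorings of simplicial polytopes and of full-dimensional complexes in $\RR^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\chi(H)$ and $\alpha(H)$ be the weak chromatic number and the independence number of a hypergraph $H$, and regard a polytope as the hypergraph of its facets. Lee and Nevo asked whether $\chi$ is unbounded for $(d+1)$-uniform hypergraphs linearly embeddable in $\RR^d$, even with all vertices on the moment curve, and how large it can be for $d$-polytopes. Dobbins and Lee proved unboundedness in $\RR^d$ for $d\ge4$ and for $d$-polytopes with $d\ge5$.

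We settle the remaining cases and obtain polynomial bounds. With $n$ denoting the number of vertices, we construct A. simplicial $4$-polytopes with $\alpha=o(n)$, as conjectured by Dobbins and Lee; B. simplicial $d$-polytopes with $\alpha\le n^{1-1/d^2}$ for every $d\ge5$; C. $(d+1)$-uniform hypergraphs linearly embeddable in $\RR^d$ with $\chi\ge n^{1/19}$ for every $d\ge3$; and D. $(d+1)$-uniform hypergraphs with unbounded $\chi$ that embed on the moment curve in $\RR^d$, for every $d\ge3$.
\end{abstract}

\section{Introduction}
By the four color theorem, a simplicial complex drawn in the plane can be colored with a bounded number of colors so that no face of positive dimension is monochromatic. This paper concerns the failure of such a bound in higher dimensions, in the most restrictive setting: the simplices are straight and of full dimension, or they are the facets of a convex polytope.

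\smallskip

A set of vertices of a hypergraph $H$ is \textit{independent} if it contains no hyperedge. We write $\alpha(H)$ for the largest size of an independent set, and $\chi(H)$ for the \textit{(weak) chromatic number}, the least number of independent sets that cover the vertices. If $H$ has $n$ vertices, then $\chi(H)\ge n/\alpha(H)$, and the \textit{transversal ratio} of $H$ is $1-\alpha(H)/n$. For a polytope, these notions refer to the hypergraph of vertex sets of facets. A hypergraph is \textit{linear} if any two hyperedges share at most one vertex.

A uniform hypergraph is \textit{geometrically embeddable} in $\RR^d$ if its vertices can be placed in $\RR^d$ so that each hyperedge is affinely independent and $\conv(e)\cap\conv(f)=\conv(e\cap f)$ for all hyperedges $e,f$. It is \textit{embeddable on $\gamma_d$} if this can be done using points of the moment curve $\gamma_d(t)=(t,t^2,\dots,t^d)$. Let $\chi_L(k,d)$ be the supremum of $\chi$ over the $k$-uniform hypergraphs geometrically embeddable in $\RR^d$, and let $\chi_P(d)$ be its supremum over $d$-polytopes.

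Lee and Nevo \cite{LN} proved that $\chi_L(k,d)=\infty$ for $d\ge3$ and $2\le k\le d$, and that $\chi_L(d+1,d)\ge3$ for odd $d\ge3$. They asked whether $\chi_L(d+1,d)=\infty$ for all $d\ge3$, what $\chi_P(d)$ is for $d\ge4$, and whether $(d+1)$-uniform hypergraphs on $\gamma_d$ can have unbounded chromatic number \cite[Problems 1.2 and 2.7]{LN}. Dobbins and Lee \cite{DL} then found simplicial $d$-polytopes with transversal ratio tending to $1$ for each $d\ge5$. This gives $\chi_P(d)=\infty$ for $d\ge5$ and $\chi_L(d+1,d)=\infty$ for $d\ge4$. Their proof uses the density Hales--Jewett theorem, so the growth it provides is extremely slow, and it does not reach $4$-polytopes or $\RR^3$.

\medskip

We prove the following.

\begin{mainthm}
In A, B and C, let $n$ be sufficiently large in terms of the dimension.

A. There is a simplicial $4$-polytope $P$ on $n$ vertices with
\[\alpha(P)=O\left(\frac{n(\log\log n)^{2/3}}{(\log n)^{1/3}}\right).\]

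B. For $d\ge5$, there is a simplicial $d$-polytope $P$ on $n$ vertices with $\alpha(P)\le n^{1-1/d^2}$.

C. For $d\ge3$, there is a $(d+1)$-uniform hypergraph $H$ on $n$ vertices, geometrically embeddable in $\RR^d$, with $\alpha(H)\le n^{18/19}$.

D. For all $k\ge2$ and $m\ge1$, there is a linear $k$-uniform hypergraph $H$ with $\chi(H)>m$ that is embeddable on $\gamma_d$ for every $d\ge\max(3,k-1)$.
\end{mainthm}

In particular,
\[\chi_L(d+1,d)=\infty\ \text{ for all } d\ge3,\qquad \chi_P(d)=\infty\ \text{ for all } d\ge4,\]
and all three questions of Lee and Nevo are answered. Both ranges are best possible, by the four color theorem. Part A shows that the transversal ratios of simplicial $4$-polytopes, and so of simplicial $3$-spheres, have supremum $1$; this is \cite[Conjecture 1.4]{DL}. Part B shows that for $d\ge5$ the largest transversal ratio approaches $1$ at a polynomial rate, which addresses \cite[Question 1.9]{DL}. Part C extends to every uniformity $2\le k\le d+1$ by passing to the $k$-subsets of the hyperedges.

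\medskip

Table \ref{table} compares the resulting bounds on $\chi$ with the earlier ones.

\begin{table}[h!]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
class & earlier lower bound & new lower bound & upper bound \cite{BDL}\\ \hline
simplicial $4$-polytopes & constant & $(\log n)^{1/3-o(1)}$ (A) & $O(n^{1/3})$\\
simplicial $d$-polytopes, $d\ge5$ & unbounded \cite{DL} & $n^{1/d^2}$ (B) & $O(n^{(\lfloor d/2\rfloor-1)/(d-1)})$\\
$4$-uniform in $\RR^3$ & $3$ \cite{LN} & $n^{1/19}$ (C) & $O(n^{1/3})$\\
$(d+1)$-uniform in $\RR^d$, $d\ge4$ & unbounded \cite{DL} & $n^{1/19}$ (C) & $O(n^{(\lceil d/2\rceil-1)/d})$\\
$(d+1)$-uniform on $\gamma_d$, $d\ge3$ & constant & unbounded (D) & $O(n^{(\lceil d/2\rceil-1)/d})$\\ \hline
\end{tabular}
\caption{The largest weak chromatic number on $n$ vertices.}
\label{table}
\end{table}

Our exponents do not match the upper bounds, and for $4$-polytopes we have not obtained a power of $n$. This leaves the following.

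\begin{pro}
(1) Is there $c>0$ such that simplicial $4$-polytopes on $n$ vertices can have $\chi\ge n^c$ for all large $n$?

(2) What are the correct exponents in Main Theorems B and C?
\end{pro}

\textbf{Discussion of previous literature.}
The study of $\chi_L(k,d)$ and of its dependence on $n$ began with Heise, Panagiotou, Pikhurko and Taraz \cite{HPPT}. Transversals of polytopes arose in the work of Holmsen, Pach and Tverberg \cite{HPT}, where cyclic polytopes give ratios tending to $1/2$ in even dimensions. For simplicial $3$-spheres, Briggs, Dobbins and Lee \cite{BDL} obtained the ratio $11/21$, and Novik and Zheng \cite{NZ} raised it to $4/7$.

The proofs borrow several ideas. The random argument for A adapts the digit-by-digit exposure of Chen, Pach, Szegedy and Tardos \cite{CPST}, who colored points with respect to axis-parallel rectangles. Exponential coordinates, which turn orthants into halfspaces, are familiar from Scarf complexes \cite{BPS} and from $\varepsilon$-nets \cite{PT}. What we add is that a rectangle with one point on each side yields a facet. In B, the passage from lines to facets is due to Dobbins and Lee \cite{DL}; we replace their Hales--Jewett configuration by one built with the container-and-deletion method of Balogh and Solymosi \cite{BS}. The double recursion in D is modeled on the construction of superlinear Davenport--Schinzel sequences by Hart and Sharir \cite{HS}. We combine it with an induction on the number of colors, in the spirit of the tree hypergraphs of \cite{AKP} that were used in \cite{LN}.

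\medskip
\textbf{Outline.}
Sections \ref{sec:A}, \ref{sec:B}, \ref{sec:C} and \ref{sec:D} contain the proofs of Main Theorems A, B, C and D, respectively. Logarithms are natural, and implied constants may depend on $d$.

\section{\texorpdfstring{$\chi_P(4)$}{XP(4)} is unbounded}\label{sec:A}
This section is devoted to Main Theorem A. We first turn certain empty rectangles in the plane into facets, and then show that a random planar set has such rectangles in all of its large subsets.

\subsection{From rectangles to facets}
Given a finite set $Z\subseteq\RR^d$, call a $d$-subset of $Z$ \textit{exposed} if it is affinely independent and some affine function vanishes on it and is positive on the rest of $Z$.

\begin{lemma}\label{lem:perturb}
Suppose that $|Z|>d$ and that every point of $Z$ is a vertex of $\conv(Z)$. Then there is a simplicial $d$-polytope, with vertices labeled bijectively by $Z$, in which every exposed set is a facet.
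\end{lemma}
\begin{proof}
Being a vertex and being exposed are both preserved by small perturbations of the points. Perturb $Z$ into general position and take the convex hull.
\end{proof}

Let $y_1,\dots,y_n$ be integers, and consider the points $(i,y_i)$. A \textit{frame} is a quadruple of indices $a<b<c<f$ such that $y_c<y_a<y_b$, $y_c<y_f<y_b$, and the closed rectangle $[a,f]\times[y_c,y_b]$ contains none of the other points. Thus the rectangle has one point on each side.

\begin{lemma}\label{lem:frame}
For $n\ge5$, there is a simplicial $4$-polytope on the vertex set $[n]$ in which every frame is a facet.
\end{lemma}
\begin{proof}
For large $\lambda$, put $\psi(i)=(\lambda^{i},\lambda^{-i},\lambda^{y_i},\lambda^{-y_i})$. The first two coordinates give distinct points on a strictly convex curve, so each $\psi(i)$ is a vertex of the convex hull.

Fix a frame $a<b<c<f$. Rescaling the coordinate axes takes $\psi(i)$ to
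\[q_i=(\lambda^{i-f},\ \lambda^{a-i},\ \lambda^{y_i-y_b},\ \lambda^{y_c-y_i}).\]
As $\lambda\to\infty$, the vectors $q_f,q_a,q_b,q_c$ tend to the four standard basis vectors. For large $\lambda$ they are therefore linearly independent, and the vector $w$ having inner product $1$ with each of them tends to $(1,1,1,1)$. Any other index $i$ corresponds to a point outside the rectangle, so $q_i$ has a coordinate at least $\lambda$. All coordinates of $q_i$ are positive, and hence $\langle w,q_i\rangle\ge\lambda/2>1$ for large $\lambda$. So the frame is exposed. One value of $\lambda$ serves for all frames, and Lemma \ref{lem:perturb} applies.
\end{proof}

\subsection{Proof of Theorem A}
\begin{prop}\label{prop:frames}
Let $L\ge10$ be an integer, let $T=\lceil4000L^3\log L\rceil$, and let $n\ge2L(3L)^T$. There are integers $y_1,\dots,y_n$ such that every subset of $[n]$ of size $s=\lceil10n/L\rceil$ contains a frame.
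\end{prop}
\begin{proof}
Let each $y_i$ have $T$ digits in base $3L$, all chosen independently and uniformly. Fix $S\subseteq[n]$ of size $s$. We reveal the digits in $T$ rounds, starting from the most significant one.

Condition on the first $t-1$ rounds, and divide $[n]$ into \textit{classes} according to the digits seen so far. There are at most $(3L)^T\le s/20$ classes. In each class, list the elements of $S$ in increasing order and cut the list into consecutive quadruples, discarding at most three elements. This produces at least $(s-3s/20)/4\ge s/5$ quadruples. The \textit{interior} of a quadruple $a<b<c<f$ consists of the elements of its class that lie between $a$ and $f$ and are not in $S$. The quadruples and their interiors are pairwise disjoint. At most $n/L\le s/10$ interiors have more than $L$ elements, so at least $s/10$ quadruples have an interior of size at most $L$.

Say that such a quadruple \textit{succeeds} if, for some $j\in\{0,\dots,L-1\}$, the $t$-th digits of $y_a,y_b,y_c,y_f$ are
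\[3j+1,\quad 3j+2,\quad 3j,\quad 3j+1,\]
respectively, and no element of the interior has its $t$-th digit in $\{3j,3j+1,3j+2\}$. A successful quadruple is a frame, whatever the later digits are. Indeed, the four heights are in the required order. An index in another class is kept out of the rectangle by its first $t-1$ digits, and an index in the interior is kept out by its $t$-th digit.

The quadruples succeed independently, each with probability at least
\[L(3L)^{-4}(1-1/L)^L\ge\frac1{324L^3}.\]
So, whatever happened earlier, round $t$ has no success with probability at most $\exp(-s/(3240L^3))$. The probability that $S$ contains no frame is thus at most $\exp(-Ts/(3240L^3))<L^{-s}$. There are at most $(en/s)^s\le L^s$ choices of $S$, and the union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
We have $\log(2L(3L)^T)=O(L^3\log^2L)$. Hence Proposition \ref{prop:frames} applies with $L=\lfloor c_0(\log n)^{1/3}(\log\log n)^{-2/3}\rfloor$ for a small constant $c_0>0$. The polytope given by Lemma \ref{lem:frame} has $\alpha(P)\le10n/L$.
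\end{proof}

\section{Polynomial growth for \texorpdfstring{$d$-polytopes when $d\ge5$}{d-polytopes when d>=5}}\label{sec:B}
We now prove Main Theorem B. Fix $d\ge5$.

\subsection{From lines to facets}
The next lemma is essentially contained in \cite[Section 2]{DL}, where it is applied to a drawing of the Hales--Jewett hypergraph. We include a short proof with explicit coordinates.

\begin{lemma}\label{lem:veronese}
Let $Y\subseteq\RR^2$ be finite with $|Y|>d$. There is a simplicial $d$-polytope on the vertex set $Y$ such that, whenever a non-vertical line contains exactly $d$ points of $Y$, these points form a facet.
\end{lemma}
\begin{proof}
For small $\varepsilon>0$, write $\bar y=y+\varepsilon x^3$ and map $(x,y)\in Y$ to
\[(x,\ x^2,\ \bar y,\ x\bar y,\ \bar y^2,\ x^5,\dots,x^{d-1})\in\RR^d,\]
where the powers $x^5,\dots,x^{d-1}$ are absent if $d=5$. Every polynomial of degree at most two in $x,\bar y$ is an affine function of the image. Taking $(x-x_0)^2+(\bar y-\bar y_0)^2$ shows that the images are distinct vertices of their convex hull.

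Suppose that the line $y=tx+c$ contains exactly $d$ points of $Y$. Put $h=\bar y-tx-c$, so that $h=\varepsilon x^3$ and $xh=\varepsilon x^4$ on this line. On these $d$ points, the affine functions of the image therefore include $1,x,\dots,x^{d-1}$, so their images are affinely independent. Let $\sum_{j<d}\rho_jx^j$ be the polynomial that agrees with $x^6$ at the $d$ points. The affine function
\[h^2-\varepsilon(\rho_3h+\rho_4xh)-\varepsilon^2\sum_{j<d,\ j\ne3,4}\rho_jx^j\]
vanishes at them. At every other point of $Y$ it tends to $(y-tx-c)^2>0$ as $\varepsilon\to0$. Hence the $d$ points are exposed for small $\varepsilon$, and we apply Lemma \ref{lem:perturb}.
\end{proof}

\subsection{Proof of Theorem B}
For a hypergraph $G$, let $e(G)$ be the number of hyperedges, and let $\Delta_j(G)$ be the largest number of hyperedges containing a given set of $j$ vertices. We use the container lemma of Balogh, Morris and Samotij.

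\begin{thm}[{\cite[Proposition 3.1]{BMS}}]\label{thm:containers}
For every $d$ and $K>0$ there is $\delta>0$ with the following property. Let $\tau\in(0,1)$, and let $G$ be a $d$-uniform hypergraph on a set $A$ with $e(G)>0$ and
\[\Delta_j(G)\le K\tau^{j-1}e(G)/|A|\quad\text{for all } j\in[d].\]
Then to every $F\subseteq A$ with $|F|\le(d-1)\tau|A|$ one can assign a set $C_F\subseteq A$ with $|C_F|\le(1-\delta)|A|$, so that every independent set of $G$ is contained in some $F\cup C_F$.
\end{thm}

Let $r$ be a large integer, and set
\[D=r^{d(d-1)},\qquad X=[r]\times[rD],\qquad N=|X|=r^2D,\qquad q=N/r^{d+1}=r^{(d-1)^2}.\]
Let $\LL$ consist of the lines that meet $X$ and have slope in $[D]$. Each point of $X$ lies on $D$ of these lines, and each line has at most $r$ points of $X$. The intercepts are integers of absolute value less than $rD$, so $|\LL|\le2ND/r$. Call a subset of $X$ \textit{free} if it has fewer than $d$ points on each line of $\LL$.

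\begin{lemma}\label{lem:free}
There is a family of $\exp(O(q\log^2r))$ subsets of $X$, each of size at most $8dN/r$, such that every free set is contained in one of them.
\end{lemma}
\begin{proof}
Let $A\subseteq X$ with $|A|>8dN/r$, and put $g=\lfloor r|A|/(4N)\rfloor$. Then $g\ge2d$ and $g\ge r|A|/(8N)$. On each line of $\LL$, divide the points of $A$ into groups of size $g$, leaving fewer than $g$ unused. Of the $|A|D$ incidences between $A$ and $\LL$, at most $g|\LL|\le|A|D/2$ are unused. So there are at least $|A|D/(2g)$ groups.

Let $G$ be the hypergraph on $A$ formed by all $d$-subsets of the groups. Free subsets of $A$ are independent in $G$. Since two points determine a line,
\[\frac{e(G)}{|A|}\ge\frac{Dg^{d-1}}{2d^d},\qquad \Delta_1(G)\le Dg^{d-1},\qquad \Delta_j(G)\le g^{d-j}\quad(2\le j\le d).\]
With $\tau=1/(gr^d)$ we have $\tau^{j-1}Dg^{d-1}=g^{d-j}r^{d(d-j)}\ge\Delta_j(G)$ for every $j\in[d]$. Thus Theorem \ref{thm:containers} applies with $K=2d^d$. Moreover $\tau|A|\le8q$, and $8dq\le\delta|A|/2$ for large $r$. Every free subset of $A$ therefore lies in one of at most $(N+1)^{8dq}=\exp(O(q\log r))$ subsets of $A$ of size at most $(1-\delta/2)|A|$.

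Start from $A=X$, and repeat this step on each resulting set that is still larger than $8dN/r$. The process stops after $O(\log r)$ levels.
\end{proof}

\begin{proof}[Proof of Theorem B]
Keep each point of $X$ independently with probability $p=r^{-d}$, obtaining a set $Y_0$. Its expected size is $pN=rq$, and $|Y_0|\ge3rq/4$ with probability $1-o(1)$. Since $(pr)^d=1/D$, the expected number of $(d+1)$-subsets of $Y_0$ lying on a line of $\LL$ is at most
\[\frac{2ND}{r}\cdot\frac{(pr)^{d+1}}{(d+1)!}=\frac{2rq}{(d+1)!}\le\frac{rq}{12}.\]
So with probability at least $2/3$ there are at most $rq/4$ such subsets.

Let $u=\lceil q\log^3r\rceil$. A set from Lemma \ref{lem:free} contains $u$ points of $Y_0$ with probability at most $(8dq)^u/u!\le e^{-u}$. By the union bound, with probability $1-o(1)$ the set $Y_0$ has no free subset of size $u$.

Choose $Y_0$ with these three properties, and delete a point from each of the collinear $(d+1)$-subsets counted above. At least $rq/2$ points remain. Given $n$, take the least $r$ with $rq/2\ge n$, and let $Y$ consist of $n$ of the remaining points. Every $u$-subset of $Y$ has $d$ points on some line of $\LL$, and this line contains no further point of $Y$. The polytope of Lemma \ref{lem:veronese} thus satisfies
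\[\alpha(P)<u=n^{1-\frac1{(d-1)^2+1}+o(1)},\]
which is less than $n^{1-1/d^2}$ for large $n$.
\end{proof}

\section{Polynomial growth in \texorpdfstring{$\RR^d$ when $d\ge3$}{Rd when d>=3}}\label{sec:C}
In this section we prove Main Theorem C. We take many lines in a three-dimensional grid, and bend them into copies of the moment curve whose convex hulls meet only at shared grid points. Each curve can then carry its own complex, and we choose these complexes independently at random.

\subsection{Bending the lines}
In a linearly ordered set, an \textit{$l$-alternation} of two subsets is a sequence $z_1<\dots<z_l$ whose odd-indexed terms belong to one subset and whose even-indexed terms belong to the other. The subsets need not be disjoint. The following criterion goes back to Breen \cite{Breen}; see \cite[Lemma 2.1]{LN}.

\begin{lemma}\label{lem:alternation}
Let $k\le d+1$, and place the vertices of a $k$-uniform hypergraph at distinct points of $\gamma_d$, ordered along the curve. This is a geometric embedding if and only if no two distinct hyperedges have a $(d+2)$-alternation.
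\end{lemma}

For positive integers $r$ and $D$, we now let
\[X=[r]\times[rD]\times[rD^2],\qquad N=|X|=r^3D^3.\]
Let $\LL$ consist of the lines that meet $X$ and have direction $w_t=(1,t,t^2)$ for some $t\in[D]$. Every point of $X$ lies on $D$ of them. A line is determined by $t$ and the integers $y-tx$ and $z-t^2x$, whose absolute values are less than $rD$ and $rD^2$. Hence $|\LL|\le4ND/r$. We order $X_L=X\cap L$ by the first coordinate.

\begin{prop}\label{prop:bend}
Let $d\ge3$. For each $L\in\LL$, let $H_L$ be a $(d+1)$-uniform hypergraph on $X_L$ in which no two distinct hyperedges have a $(d+2)$-alternation. Then $\bigcup_LH_L$ is geometrically embeddable in $\RR^d$.
\end{prop}
\begin{proof}
We choose a small $\varepsilon>0$, then a much smaller $\eta>0$, and use the injective map
\[\phi(x,y,z)=(x,\ y+\varepsilon x^2,\ z+2\varepsilon xy+\eta x^3,\ x^4,\dots,x^d).\]
On a line of $\LL$, the $i$-th coordinate of $\phi$ is a polynomial in $x$ of degree exactly $i$. So $\phi$ maps the line onto the image of $\gamma_d$ under an invertible affine map, respecting the order. By Lemma \ref{lem:alternation}, $\phi$ embeds each $H_L$. Also, $\phi(X_L)$ is in convex position. It therefore suffices to prove that, for distinct $L,L'\in\LL$,
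\begin{equation}\label{eq:hulls}
\conv(\phi(X_L))\cap\conv(\phi(X_{L'}))\subseteq\phi(X_L\cap X_{L'}).
\end{equation}
We do so with separating functions that involve only the first three coordinates. There are finitely many pairs of lines, so $\varepsilon$ and $\eta$ can be chosen for all of them at once.

If $L$ and $L'$ are disjoint, then a plane strictly separates $X_L$ from $X_{L'}$. It continues to do so for small $\varepsilon$ and $\eta$.

Otherwise the lines meet at a point $o$, not necessarily in $X$, and have directions $w_t$ and $w_u$ with, say, $t<u$. Put
\[Q(x,y,z)=(0,x^2,2xy),\qquad \Phi(p)=p+\varepsilon Q(p),\qquad f(x,y,z)=z-(t+u)y+tux.\]
Then $f(w_t)=f(w_u)=0$, while $f(Q(w_t))=t-u<0$ and $f(Q(w_u))=u-t>0$. Let $J$ be the Jacobian of $Q$ at $o$. As $Q$ is quadratic,
\[\Phi(o+aw)-\Phi(o)=a(I+\varepsilon J)w+\varepsilon a^2Q(w)\qquad(a\in\RR,\ w\in\RR^3).\]
With $f_\varepsilon=f\circ(I+\varepsilon J)^{-1}$, this gives
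\[f_\varepsilon(\Phi(o+aw)-\Phi(o))=\varepsilon a^2f_\varepsilon(Q(w))\qquad\text{for } w\in\{w_t,w_u\}.\]
For small $\varepsilon$ and $a\ne0$, the right side is negative when $w=w_t$ and positive when $w=w_u$.

Let $\Psi(x,y,z)=\Phi(x,y,z)+(0,0,\eta x^3)$, which gives the first three coordinates of $\phi$. For small $\eta$, the function $f_\varepsilon(\Psi(p)-\Psi(o))$ remains negative on $X_L\setminus\{o\}$ and positive on $X_{L'}\setminus\{o\}$. It is an affine function of $\phi(p)$ and vanishes at $p=o$. This proves (\ref{eq:hulls}).
\end{proof}

\subsection{Proof of Theorem C}
Let $\ell$ be a large integer, and set
\[r=4d\ell^3,\qquad D=\lceil4r\log\ell\rceil,\qquad j=\lfloor(d+1)/2\rfloor.\]
Each $L\in\LL$ has $r$ integer points with first coordinate in $[r]$, some of which may lie outside $X$. Divide them into $r/\ell$ \textit{blocks} of $\ell$ consecutive points. Choose a uniformly random pair in each block, and a uniformly random point $v_L$ among all $r$ points. All choices, on all lines, are independent. The hyperedges of $H_L$ are those of the following sets that are contained in $X$:
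\begin{itemize}
\item for odd $d$, the unions of $j$ chosen pairs;
\item for even $d$, the unions of $\{v_L\}$ with $j$ chosen pairs from blocks not containing $v_L$.
\end{itemize}
In both cases these sets have $d+1$ elements.

\begin{lemma}\label{lem:pairs}
No two distinct hyperedges of $H_L$ have a $(d+2)$-alternation.
\end{lemma}
\begin{proof}
Suppose that there is one. Then one of the two hyperedges supplies $j+1$ terms of the same index parity from its $j$ pairs. For odd $d$, take the odd-indexed terms. For even $d$, each parity has $j+1$ terms, and we take a parity in which $v_L$ does not occur. Two of these terms form a chosen pair, and a term from the other hyperedge lies strictly between them. But no hyperedge uses a third point of that block, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Lemma \ref{lem:pairs} and Proposition \ref{prop:bend}, $H=\bigcup_LH_L$ is geometrically embeddable in $\RR^d$ for every outcome of the choices. Fix $S\subseteq X$ of size $s=16N/\ell$, and call $L$ \textit{heavy} if $|S\cap L|\ge2r/\ell$. There are $sD$ incidences between $S$ and $\LL$. The lines that are not heavy account for at most $(2r/\ell)(4ND/r)=sD/2$ of them.

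Let $L$ be heavy, and suppose that its $i$-th block has $\sigma_i$ points of $S$. Then $\sum_i\binom{\sigma_i}2\ge\sum_i(\sigma_i-1)\ge r/\ell$. The number of chosen pairs inside $S\cap L$ is a sum of independent indicators, and its mean is at least $(r/\ell)/\binom\ell2\ge8d$. By Chebyshev's inequality, it is at least $4d\ge j+1$ with probability at least $1/2$. Independently, $v_L\in S$ with probability $|S\cap L|/r$. If both events occur, then $S$ contains a hyperedge of $H_L$. So the probability that $S$ is independent is at most
\[\prod_{L\text{ heavy}}\left(1-\frac{|S\cap L|}{2r}\right)\le\exp\left(-\frac{sD}{4r}\right)\le\ell^{-s}.\]
There are at most $(e\ell/16)^s<\ell^s$ choices of $S$, so some outcome has $\alpha(H)<16N/\ell$.

Finally, $N=\Theta(\ell^{18}\log^3\ell)$. Given $n$, take the least $\ell$ with $N\ge n$, and restrict $H$ to any $n$ vertices. The independence number is then $O(n/\ell)=n^{17/18+o(1)}$, which is less than $n^{18/19}$ for large $n$.
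\end{proof}

\section{\texorpdfstring{$\chi$}{X} is unbounded on the moment curve}\label{sec:D}
By Lemma \ref{lem:alternation}, Main Theorem D follows from a purely combinatorial statement, since a $(d+2)$-alternation with $d\ge3$ contains a $5$-alternation.

\begin{prop}\label{prop:order}
For all $k\ge2$ and $m\ge0$, there is a linear $k$-uniform hypergraph $H_m$ on a finite ordered set such that $H_m$ is not $m$-colorable and no two distinct hyperedges have a $5$-alternation.
\end{prop}

We fix $k$ and use induction on $m$, with $H_0$ a single vertex. From now on $m\ge1$ and $H_{m-1}$ is given.

\subsection{Construction of scaffolds}
For subsets $U,W$ of an ordered set, $U<W$ means that every element of $U$ precedes every element of $W$; this holds if either set is empty. Let $1\le a\le k$ and $b\ge0$. An \textit{$(a,b)$-scaffold} consists of a finite ordered vertex set, a family of $k$-subsets called \textit{edges}, a nonempty set of vertices called \textit{roots}, and, for each root $v$, a list of $b$ \textit{strings}. A string of $v$ is an $a$-subset with minimum $v$, and its \textit{tail} is obtained by removing $v$. Edges and strings are called \textit{members}. Different entries of a list count as distinct members, even when they are equal as sets. We require the following.
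\begin{enumerate}[(i)]
\item Two distinct members share at most one vertex and have no $5$-alternation.
\item If $e$ is a string of $v$ and $f$ is another member containing $v$, then either $f<e\setminus\{v\}$, or $f$ is a later string of $v$ and $e\setminus\{v\}<f\setminus\{v\}$.
\item In every coloring by $[m]$ with no monochromatic edge, there is a root that has color $m$, as do all vertices of its strings.
\end{enumerate}

\begin{lemma}\label{lem:scaffold}
An $(a,b)$-scaffold exists for all $1\le a\le k$ and $b\ge0$.
\end{lemma}

The construction is by induction on $a$ and, for fixed $a$, on $b$.

\begin{itemize}
\item If $a=1$ or $b=0$, take $H_{m-1}$ with its hyperedges as edges. Make every vertex $v$ a root, with a list of $b$ copies of $\{v\}$. Conditions (i) and (ii) are immediate. Condition (iii) holds because $H_{m-1}$ is not $(m-1)$-colorable.

\item If $a\ge2$ and $b\ge1$, take an $(a,b-1)$-scaffold $M$, with roots $u_1<\dots<u_\beta$, and then an $(a-1,\beta)$-scaffold $G$. For each root $v$ of $G$, insert a copy $M^v$ of $M$ as an interval immediately before $v$. The new edges are the edges of $G$ and of the copies. The new roots are the roots $u_i^v$ of the copies. The list of $u_i^v$ consists of its $b-1$ strings in $M^v$, followed by
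\[\{u_i^v\}\cup e_i^v,\]
where $e_i^v$ is the $i$-th string of $v$ in $G$. We call $u_i^v$ the \textit{added vertex} of this last string. The strings of $G$ themselves are no longer members.
\end{itemize}

\subsection{Proof of Theorem D}
\begin{proof}[Proof of Lemma \ref{lem:scaffold}]
We verify (i)--(iii) for the second construction. Call a member \textit{local} if it comes from a copy of $M$, and \textit{global} otherwise. For a global member $A$, let $\bar A=A\cap V(G)$ be the corresponding member of $G$.

For (iii), consider a coloring with no monochromatic edge. Some root $v$ of $G$ has all its strings in color $m$. In $M^v$, some root $u_i^v$ has color $m$, as do its $b-1$ local strings. Its last string $\{u_i^v\}\cup e_i^v$ is then in color $m$ too.

For (ii), the only global member containing $u_i^v$ is its last string. The tail $e_i^v$ of that string comes after all of $M^v$. Together with (ii) for $M$, this gives the condition.

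For (i), let $A$ and $B$ be distinct members. There are three cases.

\smallskip
\textbf{Case I.} Both are local. If they lie in the same copy, we use (i) for $M$. Otherwise they lie in disjoint intervals.

\smallskip
\textbf{Case II.} $A$ is global and $B$ lies in $M^v$. Then $A$ has at most one vertex in the interval $M^v$, and such a vertex is the minimum of $A$. So $|A\cap B|\le1$. In a $5$-alternation, either $z_3$ or $z_4$ would be a term of $A$ lying between two terms of $B$ and after another term of $A$. This is impossible.

\smallskip
\textbf{Case III.} Both are global. Distinct global members have distinct added vertices, if any, so $A\cap B=\bar A\cap\bar B$ has at most one element. Suppose that $z_1<\dots<z_5$, with $z_1,z_3,z_5\in A$ and $z_2,z_4\in B$. An added vertex is the minimum of its member, so $z_3,z_4,z_5\in V(G)$.

Let $\pi$ fix $V(G)$ and send each $M^v$ to $v$. It is weakly increasing, and it maps $A$ onto $\bar A$ and $B$ onto $\bar B$. Since $\bar A$ and $\bar B$ have no $5$-alternation, one of the inequalities $\pi(z_1)\le\pi(z_2)\le z_3$ is an equality.

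Suppose first that $\pi(z_2)=z_3=v$. Then $z_2\in M^v$ is the added vertex of $B$, and $\bar B$ is a string of $v$ with $z_4$ in its tail. The member $\bar A$ contains $v$ and $z_5>z_4$. By (ii) for $G$, it is a later string of $v$. Hence the added vertex of $A$, which is its minimum, comes after $z_2$. This contradicts $z_1<z_2$.

Suppose now that $\pi(z_1)=\pi(z_2)=v<z_3$. Then $z_1\in M^v$ is the added vertex of $A$, and $\bar A$ is a string of $v$ with $z_3$ and $z_5$ in its tail. The member $\bar B$ contains $v$ and $z_4>z_3$. By (ii) for $G$, it is a later string of $v$, and its tail comes after the tail of $\bar A$. This gives $z_5<z_4$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:order} and Theorem D]
Let the hyperedges of $H_m$ be the members of a $(k,1)$-scaffold. They all have size $k$. By (i), $H_m$ is linear and has no $5$-alternation. By (iii), every coloring by $[m]$ makes an edge or a string monochromatic. This completes the induction on $m$, and Lemma \ref{lem:alternation} gives Theorem D.
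\end{proof}

\begin{remark}[Tightness]
The number $5$ in Proposition \ref{prop:order} cannot be replaced by $4$. If there is no $4$-alternation, then choosing two vertices from each hyperedge gives an outerplanar graph, so three colors suffice.
\end{remark}

\begin{remark}
Lee and Nevo \cite{LN2} proved that for $d\le4$ every geometric complex with vertices on $\gamma_d$ extends, without new vertices, to a triangulation of the cyclic polytope. With Theorem D, it follows that for $d=3$ and $d=4$ the $d$-simplices of triangulations of cyclic $d$-polytopes have unbounded chromatic number.
\end{remark}

\end{document}
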